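# Solving first-order partial differential equations in $n$ variables under minimal conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every separately differentiable solution $u:\mathbb R^n\to\mathbb R$ of the equation $u'_{x_1}+\dots+u'_{x_n}=0$ has the form $\varphi(x_1-x_n,\dots,x_{n-1}-x_n)$. For $n=2$ this is the theorem of Maslyuchenko and Mykhaylyuk that answered a question of Baire. We need the equation only almost everywhere, and we also treat quasilinear equations with variable coefficients. For these the closure of the graph of a solution is a union of characteristics, but for $n\ge3$ the graph itself need not be. Nevertheless, locally bounded solutions of semilinear equations with locally Lipschitz coefficients are distributional solutions.

## 1. Introduction

A function $u$ on an open set $\Omega\subseteq\mathbb R^n$ is *separately continuous* (*separately differentiable*) if it is continuous (differentiable) along every line parallel to a coordinate axis. We write $\nabla u$ for the vector of partial derivatives. Total differentiability is never assumed.

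R. Baire [1] proposed solving differential equations under no assumptions beyond those that give them meaning. He showed that the continuous, separately differentiable solutions of
$$u'_x+u'_y=0 \tag{1}$$
are functions of $x-y$, and asked whether continuity can be omitted. P. Chernoff and H. Royden [2] obtained the same result and asked the same question. V. Maslyuchenko and V. Mykhaylyuk [3, Theorem 4.3] gave a positive answer by proving that every separately differentiable solution of (1) is continuous. Their work was continued for the string equation in [4] and for linear first-order equations in two variables in [5].

T. Kasuga studied continuous solutions of equations of the form
$$b(x,u)\cdot\nabla u=g(x,u). \tag{2}$$
He justified the method of characteristics, without total differentiability, for quasilinear equations in two variables [6] and for linear equations in any number of variables [7]. The quasilinear case in more than two variables was left open in [7]. These results lead to the general form of Baire's question.

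**Question 1.1.** *Is the graph of every separately differentiable solution of (2) a union of characteristics? In particular, is every such solution of $u'_{x_1}+\dots+u'_{x_n}=0$ constant in the direction $(1,\dots,1)$?*

For $n\ge3$ the approach of [3] is unavailable, because solutions can be discontinuous (Example 4.3).

We answer Question 1.1 in a wider class. Call $u$ *admissible* if it is separately continuous and
$$\limsup_{t\to0}\frac{|u(x+te_i)-u(x)|}{|t|}<\infty\qquad(1\le i\le n)$$
for all $x$ outside a countable set, where the $e_i$ are the standard basis vectors. A *solution* of (2) is an admissible function for which $\nabla u$ exists and satisfies (2) almost everywhere.

In Sections 2 and 3 we prove that the closed subgraph of a solution is invariant under the characteristic flow. In Section 4 we deduce a positive answer to Question 1.1 for every $n$ when $b$ is constant. Section 5 treats variable coefficients. There the answer is positive in the plane when $b$ has no zeros, and for conservation laws in all dimensions. It is negative for a linear equation in $\mathbb R^3$ with polynomial coefficients, although the closure of the graph remains invariant and the Cauchy problem has at most one solution. In Section 6 we show that, for locally Lipschitz coefficients, the subgraph itself is invariant up to null sets.

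## 2. Subgraphs of separately continuous functions and invariant sets

The first lemma is the classical quasi-continuity of separately continuous functions (see [8]).

**Lemma 2.1.** *Let $u$ be separately continuous on an open subset of $\mathbb R^m$, and let $J\subseteq\mathbb R$ be open. Then the interior of $u^{-1}(J)$ is dense in $u^{-1}(J)$.*

*Proof.* We use induction on $m$, the case $m=1$ being clear. Let $u(x',x_m)\in J$. Take an arbitrarily small open box $V\times I$ around $(x',x_m)$ and an open interval $J_1\ni u(x',x_m)$ with $\overline{J_1}\subseteq J$. By induction, $u(\cdot,x_m)\in J_1$ on a nonempty open set $V_1\subseteq V$. By Baire's theorem there are a nonempty open $V_2\subseteq V_1$ and an open interval $I_1\subseteq I$ around $x_m$ such that $u(\{y\}\times I_1)\subseteq J_1$ for a dense set of $y\in V_2$. The induction hypothesis for $u(\cdot,t)$ and $\mathbb R\setminus\overline{J_1}$ gives $u(V_2\times I_1)\subseteq\overline{J_1}$. ∎

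Let $n\ge2$ and $D=\Omega\times\mathbb R$. We write points of $D$ as $p=(x,z)$ and take closures in $D$. For a separately continuous $u:\Omega\to\mathbb R$ with graph $\Gamma$, put
$$H^-=\{z<u(x)\},\quad H^+=\{z>u(x)\},\quad U^\pm=\operatorname{int}H^\pm,\quad K^\pm=\overline{H^\pm}.$$
Thus $K^-=\{z\le u^*(x)\}$ and $K^+=\{z\ge u_*(x)\}$, where $u^*$ and $u_*$ are the upper and lower semicontinuous envelopes of $u$. They may take infinite values.

**Lemma 2.2.** *We have $K^\pm=\overline{U^\pm}=D\setminus U^\mp$ and $K^+\cap K^-=\overline\Gamma$.*

*Proof.* Lemma 2.1, applied to $u(x)-z$, gives $K^\pm=\overline{U^\pm}$. Both sets $K^\pm$ contain $\Gamma$. Hence $K^\pm=\overline{D\setminus H^\mp}=D\setminus U^\mp$ and $\overline\Gamma\subseteq K^+\cap K^-$. Conversely, let an open box $V\times J\subseteq D$ miss $\Gamma$. By separate continuity $u(V)$ is an interval, so it lies on one side of $J$. The box therefore lies in $U^+$ or in $U^-$. ∎

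Let $Y$ be a continuous vector field on $D$ whose Cauchy problems have unique solutions. Its trajectories then depend continuously on their initial points. A set $M$ is *$Y$-invariant in* an open set $O\subseteq D$ if every trajectory $\gamma:[0,T]\to O$ of $Y$ that starts in $M$ ends in $M$.

**Lemma 2.3.** *In any open set $O\subseteq D$ the following are equivalent: $K^-$ is $Y$-invariant; $U^+$ is $(-Y)$-invariant; $K^+$ is $(-Y)$-invariant; $U^-$ is $Y$-invariant.*

*Proof.* The complement of a $Y$-invariant set is $(-Y)$-invariant. The closure of an invariant set is invariant, by continuous dependence. By Lemma 2.2, each statement implies the next and the last implies the first. ∎

A vector $\nu$ is a *normal* to a closed set $K\subseteq D$ at $p\in K$ if $\nu\cdot(q-p)\le o(|q-p|)$ as $q\to p$ in $K$. The next criterion is a form of Nagumo's theorem due to Bony and Crandall [9, 10]. We recall its proof by proximal aiming [11].

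**Lemma 2.4.** *A closed set $K$ is $Y$-invariant in $O$ if and only if $\nu\cdot Y(p)\le0$ for every $p\in K\cap O$ and every normal $\nu$ to $K$ at $p$.*

*Proof.* Necessity follows by letting $q$ run along the trajectory from $p$. For sufficiency, since $K$ is closed, it is enough to show that the trajectory from each $p\in K\cap O$ stays in $K$ for a positive time.

Let $Q\subseteq O$ be a closed ball with centre $p$ and radius $2r$, and let $|Y|<C$ on $Q$. Put $T=r/C$, $h=T/k$, $y_0=p$ and $y_{j+1}=y_j+hY(q_j)$, where $q_j$ is a point of $K\cap Q$ nearest to $y_j$. For $j<k$ we have $|q_j-p|\le2|y_j-p|<2r$, so $y_j-q_j$ is a normal at $q_j$. Hence
$$|y_{j+1}-q_{j+1}|^2\le|y_{j+1}-q_j|^2\le|y_j-q_j|^2+h^2C^2,$$
and $|y_j-q_j|^2\le ThC^2$ for $j\le k$. As $k\to\infty$, a subsequence of these polygons converges to a trajectory on $[0,T]$ that lies in $K$. By uniqueness it is the trajectory from $p$. ∎

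## 3. Differential inequalities and invariance of the closed subgraph

Put $B=(b,g):D\to\mathbb R^{n+1}$. The *characteristics* of (2) are the maximal trajectories of $B$, and $\Phi_t$ denotes its local flow. We use the following condition.

**(C)** *$B$ is continuous, and for every $\lambda\in\mathbb R$ the Cauchy problems for the field $B+\lambda e_{n+1}$ have unique solutions.*

Condition (C) holds if $B$ is locally Lipschitz. It holds if $B$ is continuous, $b_1=1$, and $B$ is locally Lipschitz in $(x_2,\dots,x_n,z)$. It also holds for linear equations with continuous coefficients whenever $\dot x=b(x)$ has unique solutions.

In this section we assume that (C) holds, that $u$ is admissible, and that
$$b(x,u(x))\cdot\nabla u(x)\ge g(x,u(x))\quad\text{for almost every }x\in\Omega. \tag{3}$$
A normal $\nu=(\nu',\nu_{n+1})$ to $K^-$ at $p$ is called *bad* if $\nu\cdot B(p)>0$. We first exclude bad normals of bounded slope. The tool is a sup-convolution, as in the theory of viscosity solutions.

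**Lemma 3.1.** *Let $O$ be open with compact closure in $D$, and let $N>0$. If every bad normal at a point of $O$ satisfies $|\nu'|\le N\nu_{n+1}$, then there are no bad normals at points of $O$.*

*Proof.* **Step 1.** Put $Y=B-Me_{n+1}$, where $M=(N+1)\sup_O|B|$. Every normal to $K^-$ has $\nu_{n+1}\ge0$, and every bad normal in $O$ has $\nu\cdot B\le M\nu_{n+1}$. So $\nu\cdot Y\le0$ for all normals in $O$. By Lemmas 2.4 and 2.3,
$$U^+\text{ is }(-Y)\text{-invariant in }O. \tag{4}$$

**Step 2.** Suppose there is a bad normal at $p_0\in O$. We may assume that $p_0=(0,z_0)$ and that the normal is $(-\xi_0,1)$, where $|\xi_0|\le N$. Write
$$B(p_0)=(b_0,g_0),\qquad 2\kappa=g_0-b_0\cdot\xi_0>0,\qquad \varepsilon=\frac{\kappa}{4(N+2)},$$
$$P=\{\xi\in\mathbb R^n:\ |\xi|\le N+1,\ b_0\cdot\xi\le g_0-\kappa\},\qquad \sigma(y)=\max_{\xi\in P}\xi\cdot y.$$
Choose an open ball $O_1\subseteq O$ around $p_0$ on which $|B-B(p_0)|\le\varepsilon$. Then
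$$b(q)\cdot\xi<g(q)\qquad(q\in O_1,\ \xi\in P). \tag{5}$$

Since $\xi_0$ is interior to $P$, there is $\eta>0$ such that $\eta|b_0|<\kappa/2$ and $\sigma(y)\ge\xi_0\cdot y+2\eta|y|$ for all $y$. By the definition of a normal, $u^*(0)=z_0$, and $(y,z_0+\xi_0\cdot y+\eta|y|)\notin K^-$ for small $y\ne0$. So for some $r>0$,
$$u^*(y)\le z_0+\xi_0\cdot y+\eta|y|\qquad(|y|\le r).$$

Define
$$w(x)=\max_{|y|\le r}\bigl(u^*(y)-\sigma(y-x)\bigr).$$
Subadditivity of $\sigma$ gives $w(x')-w(x)\le\sigma(x'-x)$. Thus $w$ is $(N+1)$-Lipschitz, and $\nabla w\in P$ wherever $w$ is differentiable. If $y$ is a maximizer for $x$, then
$$z_0-(N+1)|x|\le w(x)\le z_0+\xi_0\cdot x+\eta|x|-\eta|y-x|. \tag{6}$$
Hence $w(0)=z_0$, and $(y,u^*(y))\to p_0$ as $x\to0$. Choose an open ball $V$ around $0$, of radius less than $r$, such that for every $x\in V$ and every maximizer $y$ we have $|y|<r$, $(y,u^*(y))\in O_1$ and $(x,w(x))\in O_1$. On $V$ we have $u\le u^*\le w$.

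**Step 3.** The set $W=\{x\in V:u^*(x)<w(x)\}$ is open. Let $w$ be differentiable at $x\in W$, with gradient $\xi$, and let $y$ be a maximizer for $x$. Then $y\ne x$. For small $d$,
$$u^*(y+d)-u^*(y)\le w(x+d)-w(x).$$
So $(-\xi,1)$ is a normal at $(y,u^*(y))$. It is bad by (5), and therefore $|\xi|\le N$.

We also have $w(x+t(y-x))\ge w(x)+t\sigma(y-x)$ for $0\le t\le1$. Thus $\xi\cdot(y-x)\ge\sigma(y-x)$, and $\xi$ lies on the boundary of $P$. As $|\xi|\le N$, this forces $b_0\cdot\xi=g_0-\kappa$. Since $w$ is Lipschitz, it follows that
$$w(x+tb_0)=w(x)+(g_0-\kappa)t\quad\text{for every }x\in W\text{ and small }|t|. \tag{7}$$

**Step 4.** Let $x\in V$ be a point where $w$ is differentiable and the inequality in (3) holds. If $u(x)=w(x)$, then $u-w$ has a local maximum at $x$. This gives $\nabla u(x)=\nabla w(x)\in P$, contrary to (3) and (5). Hence $u(x)<w(x)$.

Choose $z\in(u(x),w(x))$ with $(x,z)\in O_1$. By Lemma 2.2 there are points $(x_j,z_j)\in U^+$ converging to $(x,z)$. Let $(\gamma_j,\zeta_j)$ be the trajectory of $Y$ through $(x_j,z_j)$ at time $0$. For some $\tau>0$ and all large $j$, this trajectory stays during $[-\tau,0]$ in the open set
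$$\{(y,\zeta)\in O_1:\ y\in V,\ \zeta<w(y)\}.$$
By (4) it also stays in $U^+$. Thus $u^*(\gamma_j)<\zeta_j<w(\gamma_j)$, and $\gamma_j$ runs in $W$.

Since $|\gamma_j'-b_0|\le\varepsilon$, formula (7) gives $(w\circ\gamma_j)'\ge g_0-\kappa-(N+1)\varepsilon$ almost everywhere. Also $|\gamma_j(-t)-(x_j-tb_0)|\le\varepsilon t$. Consequently, for $0\le t\le\tau$,
$$w(x_j)-w(x_j-tb_0)\ge\bigl(g_0-\kappa-2(N+1)\varepsilon\bigr)t\ge(g_0-\tfrac32\kappa)t.$$
Letting $j\to\infty$ and then $t\to0$, we obtain $b_0\cdot\nabla w(x)\ge g_0-\frac32\kappa$.

This holds almost everywhere in $V$, so $w(tb_0)-z_0\ge(g_0-\frac32\kappa)t$ for small $t>0$. But (6) gives $w(tb_0)-z_0\le(g_0-2\kappa+\eta|b_0|)t$. This contradicts the choice of $\eta$. ∎

We now apply a category argument to the set where invariance fails, in the manner of the Looman–Menchoff theorem. Points of this set need not lie on the graph. Lemma 2.3 allows us to handle those above it.

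**Theorem 3.2.** *If (C) holds and an admissible function $u$ satisfies (3), then $K^-$ and $U^-$ are $B$-invariant in $D$.*

*Proof.* Let $F$ be the closure of the set of points at which $K^-$ has a bad normal. By Lemma 2.4, $K^-$ is $B$-invariant in an open set exactly when that set misses $F$. By Lemma 2.3 it suffices to prove that $F$ is empty. Suppose it is not.

First, $F$ has no isolated points. Indeed, suppose $O\cap F=\{p\}$ for an open set $O$, and let $\gamma:[0,T]\to O$ be a trajectory starting in $K^-$. The characteristic through $p$ is a null set, so $\gamma(0)$ is a limit of points of $U^-$ outside it. Their trajectories on $[0,T]$ eventually lie in $O\setminus\{p\}$, and so they end in $K^-$. Hence $\gamma(T)\in K^-$. Thus $K^-$ is invariant in $O$, a contradiction.

For $N\in\mathbb N$ consider the points $p$ at distance at least $2/N$ from $\mathbb R^{n+1}\setminus D$. Let $E_N$ consist of those for which
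$$p+te_i-N|t|e_{n+1}\in K^-\qquad(1\le i\le n,\ |t|\le1/N),$$
and let $E_N'$ consist of those for which
$$p+te_i\in K^+\qquad(1\le i\le n+1,\ |t|\le1/N).$$
All these sets are closed. By separate continuity the $E_N$ cover $H^-$ and the $E'_N$ cover $H^+$. By admissibility the $E_N$ also cover all but countably many points of $\Gamma$. Baire's theorem now gives $N$ and an open ball $O$, with compact closure in $D$, such that $O\cap F$ is nonempty and lies in $E_N$ or in $E_N'$.

Suppose $O\cap F\subseteq E_N$. A bad normal in $O$ is attached to a point of $E_N$, so $|\nu_i|\le N\nu_{n+1}$ for $i\le n$. Lemma 3.1, with the constant $\sqrt nN$, shows that $O\cap F$ is empty, a contradiction.

Suppose $O\cap F\subseteq E_N'$. At points of $O\cap F$ the only normal to $K^+$ is zero. In $O\setminus F$ the set $K^+$ is $(-B)$-invariant by Lemma 2.3, so its normals there satisfy $\nu\cdot(-B)\le0$. By Lemma 2.4, $K^+$ is $(-B)$-invariant in all of $O$. By Lemma 2.3, $K^-$ is $B$-invariant in $O$, again a contradiction. ∎

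## 4. The equation $u'_{x_1}+\dots+u'_{x_n}=0$

Our main result does not require condition (C).

**Theorem 4.1.** *Let $a\in\mathbb R^n$, let $g:D\to\mathbb R$ be continuous, and let $u$ be admissible. If $a\cdot\nabla u\ge g(x,u)$ almost everywhere, then at every point $x\in\Omega$*
$$\liminf_{t\to0}\frac{u(x+ta)-u(x)}t\ge g(x,u(x)).$$
*If $a\cdot\nabla u=g(x,u)$ almost everywhere, then at every point the derivative of $u$ along $a$ exists and equals $g(x,u(x))$.*

*Proof.* For each $\varepsilon>0$ there is a smooth function between $g-\varepsilon$ and $g$. So for the first assertion we may assume that $g$ is smooth. Then $B=(a,g)$ satisfies (C), and $\Phi_t(x,z)=(x+ta,Z_t(x,z))$ with $Z_t$ continuous.

For $t>0$, the map $\Phi_t$ sends no point of $H^-$ into $H^+$. Otherwise the separately continuous function
$$\min\{u(x)-z,\ Z_t(x,z)-u(x+ta)\}$$
would be positive somewhere, and hence on a nonempty open set $G$. Then $G\subseteq U^-$ and $\Phi_t(G)\subseteq H^+$, contrary to Theorem 3.2.

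Fix $x$ and a small $t>0$. Letting $z$ tend to $u(x)$ from below and from above, we obtain respectively
$$u(x+ta)\ge Z_t(x,u(x)),\qquad u(x-ta)\le Z_{-t}(x,u(x)).$$
Since $Z_t(x,z)=z+tg(x,z)+o(t)$, the first assertion follows. Applying it also to $-a$ and $-g$ gives the second. ∎

**Corollary 4.2.** *Every solution $u:\mathbb R^n\to\mathbb R$ of $u'_{x_1}+\dots+u'_{x_n}=0$ has the form*
$$u(x)=\varphi(x_1-x_n,\dots,x_{n-1}-x_n).$$
*Such a function is separately differentiable and satisfies the equation everywhere if and only if $\varphi$ is separately differentiable and has at every point a derivative along $(1,\dots,1)$ equal to the sum of its partial derivatives.*

*Proof.* By Theorem 4.1, $u$ is constant in the direction $(1,\dots,1)$, so we can take $\varphi=u(\cdot,0)$. The last assertion follows by differentiating the formula in each variable. ∎

**Example 4.3.** On $\mathbb R^3$ put $\zeta=x_1+\omega x_2+\omega^2x_3$, where $\omega=e^{2\pi i/3}$. Then $\zeta$ vanishes exactly on the diagonal $\Delta=\{x_1=x_2=x_3\}$. Let $u=\operatorname{Im}\zeta^3/|\zeta|^3$ off $\Delta$ and $u=0$ on $\Delta$. On a line $x^0+te_k$ with $x^0\in\Delta$ we have $\zeta^3=t^3$, so $u=0$ there. Thus $u$ is separately differentiable and $u'_{x_1}+u'_{x_2}+u'_{x_3}=0$ everywhere. However, $u$ is discontinuous at every point of $\Delta$.

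## 5. Equations with variable coefficients

**Theorem 5.1.** *Let (C) hold and let $u$ be a solution of (2). Then each of the sets $U^\pm$, $K^\pm$ and $\overline\Gamma$ is a union of characteristics. In particular, the graph of a continuous solution is a union of characteristics.*

*Proof.* Apply Theorem 3.2 to $B$ and to $-B$, and use Lemma 2.2. ∎

For the equation $b(x)\cdot\nabla u=0$, the theorem says that $u^*$ and $u_*$ are constant on the integral curves of $b$. Hence $u$ is constant on every integral curve that contains a continuity point of $u$.

**Corollary 5.2.** *Let (C) hold, let $\Sigma\subseteq\Omega$, and suppose that every characteristic meets $\Sigma\times\mathbb R$. Then two solutions of (2) that agree on $\Sigma$ agree on $\Omega$.*

*Proof.* Suppose $u_1>u_2$ at some point. Lemma 2.1, applied to $\min\{u_1(x)-z,\,z-u_2(x)\}$, shows that the set $U^-$ for $u_1$ meets the set $U^+$ for $u_2$. Their intersection is a union of characteristics, so it contains a point $(x,z)$ with $x\in\Sigma$. Then $u_2(x)<z<u_1(x)$, a contradiction. ∎

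**Theorem 5.3.** *Let (C) hold. The graph of every solution $u$ of (2) is a union of characteristics in each of the following cases:*

*(a) $n=2$ and $b$ has no zeros, in which case $u$ is also continuous;*

*(b) $g=0$ and $b=b(z)$ does not depend on $x$.*

*Proof.* (a) Suppose $u$ is discontinuous at $x^0$. Then $K^+\cap K^-$ contains a point $p=(x^0,z_0)$ with $z_0\ne u(x^0)$. By symmetry assume $z_0>u(x^0)$ and $b_2(p)\ne0$. For small $\delta$, the square
$$\{(x^0+te_1,z):\ |t|<\delta,\ |z-z_0|<\delta\}$$
lies in $H^+$. Every characteristic passing close enough to $p$ crosses this square. By Theorem 5.1, $K^+$ is therefore a neighbourhood of $p$. This contradicts $p\in\overline{U^-}$. So $u$ is continuous, and Theorem 5.1 applies.

(b) Let $c=u(x^0)$ and $v=Tb(c)$, where $T\in\mathbb R$ and $[x^0,x^0+v]\subseteq\Omega$. We prove that $u(x^0+v)\ge c$. The opposite inequality is symmetric.

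Suppose $u(x^0+v)<c'<c$. Choose $c>c_1>\dots>c_k>c'$ so that the vectors $b(c_j)$ span the linear hull of $b((c',c))$. This hull contains $b(c)$ by continuity. Hence, for $c_0\in(c_1,c)$ close to $c$,
$$v=Tb(c_0)+s_1b(c_1)+\dots+s_kb(c_k)$$
with arbitrarily small $s_j$. We can thus fix $c_0$ and a neighbourhood $V$ of $x^0$ such that the polygon with these sides, started at any $x\in V$, lies in $\Omega$.

The set $U^-$ is preserved both by motion along characteristics and by decreasing $z$. So if $x\in V$ and $(x,c_0)\in U^-$, then $u(x+v)>c'$. But by Lemma 2.1, the function $\min\{u(x)-c_0,\,c'-u(x+v)\}$ exceeds a positive constant on some nonempty open subset of $V$. At its points we have $(x,c_0)\in U^-$ and $u(x+v)<c'$, a contradiction. ∎

In general the closure in Theorem 5.1 cannot be removed.

**Example 5.4.** On $\mathbb R^3$ use the linear coordinates $(s,\zeta)\in\mathbb R\times\mathbb C$, where $s=x_1+x_2+x_3$ and $\zeta$ is as in Example 4.3. Let $b$ be the polynomial field
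$$\dot s=3(1+s^2),\qquad\dot\zeta=-(s+i)\zeta.$$
It has no zeros, and the diagonal $\Delta$ is one of its integral curves. The function $q=(1+is)\zeta^3$ is a first integral, because $(s+i)(1+is)=i(1+s^2)$. For a nonzero $h\in C_c^\infty(\mathbb R)$ put
$$u=\begin{cases}h\!\left(\dfrac{\operatorname{Im}q}{\operatorname{Re}q}-\sqrt[3]{\operatorname{Re}q}\right),&\operatorname{Re}q\ne0,\\ 0,&\operatorname{Re}q=0,\ q\ne0,\\ h(s),&q=0.\end{cases}$$
Off $\Delta$ this is a smooth function of $q$, so $b\cdot\nabla u=0$ there. Let $x^0\in\Delta$ and $s_0=s(x^0)$. On the line $x^0+te_k$ we have $q=t^3(1+i(s_0+t))$, so $u=h(s_0)$ on the whole line. Hence $\nabla u=0$ on $\Delta$.

Thus $u$ is bounded, is infinitely differentiable in each variable, and satisfies $b\cdot\nabla u=0$ everywhere. Yet it is not constant on the integral curve $\Delta$. Adding dummy variables gives an example for every $n\ge3$.

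**Remark.** Condition (C) in Theorem 5.1 cannot be replaced by continuity of $B$. In the plane put $s=x_1+x_2$ and $r=x_1-x_2$, and take $h\in C_c^\infty(-1,1)$ with $h(0)=1$. For $s>0$ let
$$u=h(r/s^2),\qquad\beta=2\max\{-s,\min\{s,r/s\}\},$$
and for $s\le0$ let $u=\beta=0$. Then $u$ is a separately differentiable solution of $b\cdot\nabla u=0$ for the continuous field $\dot s=1$, $\dot r=\beta$. The point $(0,0,1)$ lies in $\overline\Gamma$, but no characteristic through it is contained in $\overline\Gamma$.

## 6. Generalized solutions

It was observed in [4] that a bounded pointwise solution of a differential equation need not be a distributional solution. We show that this cannot happen for semilinear first-order equations with locally Lipschitz coefficients.

Sierpiński [12] proved that a separately continuous function is determined by its values on a dense set. We need a related statement for functions that are separately continuous in two different coordinate systems (Theorem 6.3).

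Fix $m\ge1$ and $\alpha\in[0,\frac12]$. For $0\le j\le m$ let $\iota_j:\mathbb R^j\to\mathbb R^m$ be the embedding $s\mapsto(s,0)$. For a Borel function $f$ on $\mathbb R^m$ put
$$\|f\|_j=\sup\Bigl\{\int_{\mathbb R^j}|f\circ\gamma|:\ \gamma:\mathbb R^j\to\mathbb R^m,\ \operatorname{Lip}(\gamma-\iota_j)\le\alpha\Bigr\},$$
so that $\|f\|_0=\sup|f|$. Let $\mathcal F_j$ consist of the compactly supported, upper semicontinuous functions $f:\mathbb R^m\to[0,\infty)$ that are $\|\cdot\|_j$-limits of continuous functions. By truncation, the approximants can be taken uniformly bounded and supported in one ball. Let $\mathcal P_j=\mathcal P_j^\alpha$ be the family of all sets $\{f>0\}$ of positive measure with $f\in\mathcal F_j$. These families have the following properties.

**(P1)** The members of $\mathcal P_0$ are open. Every compact set of positive measure belongs to $\mathcal P_m$, since $\|f\|_m\le2^m\|f\|_{L^1}$.

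**(P2)** The class $\mathcal F_j$ is closed under products and under $f\mapsto(f-\theta)^+$ for $\theta>0$. Hence the intersection of $R\in\mathcal P_j$ with another member, or with an open set, is either null or a member. Also, $R$ is $\sigma$-compact and contains the compact closure of another member.

**(P3)** We have $\mathcal P_{j-1}\subseteq\mathcal P_j$. Indeed, Fubini's theorem gives $\|f\|_j\le2\operatorname{diam}(\operatorname{supp}f)\|f\|_{j-1}$.

**(P4)** For $\delta>0$, the operator $Af(x)=\int_{-\delta}^\delta f(x+te_j)\,dt$ maps $\mathcal F_j$ into $\mathcal F_{j-1}$. Indeed, it preserves continuity and upper semicontinuity, and testing on the maps $(s,t)\mapsto\gamma(s)+te_j$ gives $\|Af\|_{j-1}\le\|f\|_j$.

Let $\mathcal S$ be the space of bounded separately continuous functions on $\mathbb R^m$. Its members are Borel. The next proof combines the idea of a category base [13] with Lebesgue's method of approximating such functions one variable at a time.

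**Lemma 6.1.** *Suppose that $\mathcal P_j$ has the following property:*

$(*)$ *if $\psi\in\mathcal S$ is positive on a non-null part of $R\in\mathcal P_j$, then $\psi>0$ almost everywhere on some $R'\in\mathcal P_j$ with $R'\subseteq R$.*

*Let $\varepsilon>0$ and $\psi_{kl}\in\mathcal S$ for $k,l\in\mathbb N$. Suppose the sets $C_k=\bigcap_l\{|\psi_{kl}|\le\varepsilon\}$ cover $\mathbb R^m$. Then every $R\in\mathcal P_j$ contains some $R'\in\mathcal P_j$ such that $R'\setminus C_k$ is null for some $k$.*

*Proof.* Call the members of $\mathcal P_j$ *regions*. Call a set *thin* if every region contains a region disjoint from it, and *negligible* if it is a countable union of thin sets. By (P2), closed null sets are thin. No region $R_0$ is negligible: given thin sets $E_i$, we can choose regions $R_i$ with $\overline{R_i}\subseteq R_{i-1}\setminus E_i$, and these have a common point by compactness.

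**Step 1.** *If every region contained in a region $R$ contains a region $Q$ with $E\cap Q$ negligible, then $E\cap R$ is negligible.*

Choose countably many such regions $Q_i\subseteq R$ whose union $G$ has the largest possible measure. Then every region contained in $R$ meets some $Q_i$ in a region. For compact $C\subseteq R$, the set $C\setminus G$ is thin. Indeed, if a region $Q$ meets $R$ in positive measure, then it contains a region lying in $G$. Otherwise $Q\setminus C$ is a region. Since $R$ is $\sigma$-compact, $R\setminus G$ is negligible, and the claim follows.

**Step 2.** Call $\psi\in\mathcal S$ *tame* if, for every region $R$ and every closed $J\subseteq\mathbb R$, the set $R\setminus\psi^{-1}(J)$ is negligible whenever it is null. *The lemma holds when all the $\psi_{kl}$ are tame.*

Suppose it fails for $R$. Fix $k$ and a region $Q\subseteq R$. For some $l$, some sign and some $\varepsilon'>\varepsilon$, we have $\pm\psi_{kl}>\varepsilon'$ on a non-null part of $Q$. By $(*)$ this holds almost everywhere on a region $Q'\subseteq Q$. By tameness, $C_k\cap Q'$ is negligible. Step 1 shows that $C_k\cap R$ is negligible for every $k$. Then $R$ is negligible, which is impossible.

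**Step 3.** *Every function in $\mathcal S$ is tame.*

Let $\mathcal S_i$ be the subspace of functions that are Lipschitz in each of $x_{i+1},\dots,x_m$, uniformly in the other variables. A function $\psi\in\mathcal S_0$ is continuous, so $R\setminus\psi^{-1}(J)$ is $\sigma$-compact. Hence $\psi$ is tame.

Assume that the functions in $\mathcal S_{i-1}$ are tame, and let $\psi\in\mathcal S_i$. The functions
$$\psi_k(x)=k\int_0^{1/k}\psi(x+te_i)\,dt$$
belong to $\mathcal S_{i-1}$ and converge pointwise to $\psi$. Let $\psi\in J$ almost everywhere on a region $R$, and fix $\delta>0$. The sets $C_k'=\bigcap_{l\ge k}\{|\psi_l-\psi_k|\le\delta\}$ cover $\mathbb R^m$. By Step 2, every region in $R$ contains a region $Q$ such that $Q\setminus C_k'$ is null for some $k$. By tameness of the differences $\psi_l-\psi_k$, this set is also negligible.

On $C_k'$ we have $|\psi-\psi_k|\le\delta$. Hence $\operatorname{dist}(\psi_k,J)\le\delta$ almost everywhere on $Q$. Since $\psi_k$ is tame, this also holds on $Q$ off a negligible set. Therefore $\operatorname{dist}(\psi,J)\le2\delta$ on $Q$ off a negligible set. By Step 1 the same is true on $R$. Letting $\delta\to0$ along a sequence shows that $\psi$ is tame.

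Since $\mathcal S_m=\mathcal S$, Steps 2 and 3 prove the lemma. ∎

**Lemma 6.2.** *Let $1\le j\le m$, and let $\varphi\in\mathcal S$ be positive on a non-null part of $R\in\mathcal P_j$. Then there is $R'\in\mathcal P_{j-1}$ such that $R\cap R'$ is non-null and $\varphi>0$ almost everywhere on $R'$.*

*Proof.* We use downward induction on $j$. The family $\mathcal P_j$ has property $(*)$. For $j=m$ this follows from (P1) and inner regularity of measure. For $j<m$ it follows from the lemma for $j+1$, together with (P3) and (P2).

By $(*)$ we may shrink $R$ so that $\varphi>\varepsilon$ almost everywhere on it, for some $\varepsilon>0$. Apply Lemma 6.1 to the sets
$$C_k=\{x:\ |\varphi(x+te_j)-\varphi(x)|\le\varepsilon\text{ for all rational }t\text{ with }|t|\le1/k\}.$$
By separate continuity these sets cover $\mathbb R^m$, and the word "rational" may be omitted. We obtain $f\in\mathcal F_j$ and $\delta>0$ such that $R_1=\{f>0\}$ is a non-null subset of $R$ and almost every $x\in R_1$ satisfies
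$$\varphi(x+te_j)>0\qquad(|t|\le\delta). \tag{8}$$

Put $R'=\{Af>0\}$, with $A$ as in (P4). By the density theorem on lines parallel to $e_j$, the set $R'$ contains almost every point of $R_1$. So $R'\in\mathcal P_{j-1}$, and $R\cap R'$ is non-null. On almost every such line, each point of $R'$ is within $\delta$ of a point satisfying (8). Hence $\varphi>0$ almost everywhere on $R'$. ∎

**Theorem 6.3.** *Let $\varphi_1,\varphi_2:\mathbb R^m\to\mathbb R$ be separately continuous, and let $\Psi$ be a homeomorphism of $\mathbb R^m$ with $\operatorname{Lip}(\Psi^{\pm1}-\mathrm{id})\le\frac1{4m}$. If the set $\{\varphi_1>0\}\cap\{\varphi_2\circ\Psi>0\}$ has positive measure, then it has an interior point.*

*Proof.* Replace each $\varphi_i$ by $\arctan\varphi_i-\theta$, where $\theta>0$ is so small that the set stays non-null. It is enough to find a nonempty open set on which the new functions satisfy $\varphi_1\ge0$ and $\varphi_2\circ\Psi\ge0$.

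Let $(\varphi,\psi,\Theta)$ denote either $(\varphi_1,\varphi_2,\Psi)$ or $(\varphi_2,\varphi_1,\Psi^{-1})$. We claim that for each $j=m,\dots,0$ and one of these triples, there is $R\in\mathcal P_j^{j/(2m)}$ such that $\psi\circ\Theta>0$ almost everywhere on $R$ and $\varphi>0$ on a non-null part of $R$.

For $j=m$ take a compact non-null subset of the given set. Suppose the claim holds for some $j\ge1$, and take $R'\in\mathcal P_{j-1}^{j/(2m)}$ from Lemma 6.2. If $\operatorname{Lip}(\gamma-\iota_{j-1})\le\frac{j-1}{2m}$, then $\operatorname{Lip}\gamma\le2$, and so
$$\operatorname{Lip}(\Theta^{-1}\circ\gamma-\iota_{j-1})\le\frac j{2m}.$$
It follows that $\Theta(R')\in\mathcal P_{j-1}^{(j-1)/(2m)}$. On this set $\varphi\circ\Theta^{-1}>0$ almost everywhere, and $\psi>0$ on a non-null part. This is the claim for $j-1$ and the other triple.

For $j=0$ the set $R$ is open. By Lemma 2.1, $\psi\ge0$ throughout $\Theta(R)$, and $\varphi>0$ on a nonempty open subset of $R$. This proves the theorem. ∎

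**Theorem 6.4.** *Let $B$ be locally Lipschitz and let $u$ be a solution of (2). For every $t$ and almost every $p$ in the domain of $\Phi_t$, we have $p\in H^-$ if and only if $\Phi_t(p)\in H^-$. Moreover,*
$$\int_{H^-}\operatorname{div}(\psi B)\,dp=0\qquad(\psi\in C_c^\infty(D)). \tag{9}$$
*If in addition $b=b(x)$ and $u$ is locally bounded, then $u$ satisfies (2) in the sense of distributions.*

*Proof.* Let $O$ be open with compact closure in $D$. Extend $B$ from a neighbourhood of $\overline O$ to a bounded Lipschitz field on $\mathbb R^{n+1}$, and let $\Psi_t$ be its flow. For small $|t|$, the map $\Psi_t$ equals $\Phi_t$ on $O$. By Gronwall's inequality it also satisfies the hypothesis of Theorem 6.3 with $m=n+1$.

The function
$$\varphi(p)=\operatorname{dist}(p,\mathbb R^{n+1}\setminus O)\arctan(u(x)-z),$$
extended by zero outside $O$, is separately continuous. The set $\{\varphi>0\}\cap\{\varphi\circ\Psi_t<0\}$ has no interior point, because $U^-$ is a union of characteristics. By Theorem 6.3 this set is null. The graph $\Gamma$ is null, and the flow preserves null sets. So almost every $p\in H^-\cap O$ with $\Phi_t(p)\in O$ has $\Phi_t(p)\in H^-$. Dividing time into short steps, exhausting $D$ by such sets $O$, and using both signs of $t$, we obtain the first assertion.

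For $f\in C_c^\infty(\mathbb R^{n+1})$, the locally Lipschitz function $v(t,p)=f(\Psi_{-t}p)$ satisfies $v'_t+B\cdot\nabla v=0$ almost everywhere on $\mathbb R\times O$, and hence in distributions. By approximation in $L^1$, the distributional equation also holds when $f$ is the indicator of $H^-\cap O$. In that case, on any compact subset of $O$ and for small $|t|$, the function $v(t,\cdot)$ equals the indicator of $H^-$ almost everywhere. This gives (9).

Finally, let $b=b(x)$, let $u$ be locally bounded, and let $\chi\in C_c^\infty(\Omega)$. In (9) take $\psi=\chi(x)\theta(z)$, where $\theta\in C_c^\infty(\mathbb R)$ equals $1$ on an interval containing $u(\operatorname{supp}\chi)$. Integrating in $z$ and using $\int\operatorname{div}(\chi b)\,dx=0$, we get
$$\int_\Omega\bigl(u\operatorname{div}(\chi b)+\chi\,g(x,u)\bigr)\,dx=0.$$
This is (2) in the sense of distributions. ∎

In particular, let $X_t$ be the flow of a locally Lipschitz field $b(x)$. Then every solution of $b\cdot\nabla u=0$ satisfies $u\circ X_t=u$ almost everywhere, for each $t$. The exceptional null set may depend on $t$, so our results leave the following question open.

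**Question 6.5.** *Let $n\ge3$, let $b$ be smooth, and let $u$ be a separately differentiable solution of $b(x)\cdot\nabla u=0$. Is the union of the integral curves on which $u$ is not constant a null set?*
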